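\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Class}{\boldsymbol{A}}
\newcommand{\ClassC}{\boldsymbol{A}^{\circ}}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\BellC}{\boldsymbol{B}^{\circ}}
\newcommand{\BG}{\mathfrak{B}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\Set}[2]{\Big\{#1\;\Big|\;#2\Big\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
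\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Stolyarov--Zatitskiy theorem\\ on locally concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that Bellman functions on a difference of two convex sets are minimal locally concave functions. It needs neither smoothness of the domain nor semicontinuity of the boundary data, and it covers the points of the free boundary.
\end{abstract}

\section{Introduction}
This note reproves the main results of Stolyarov and Zatitskiy~\cite{SZ22}. They considered functions that take values on the boundary of a convex set~$\Om_0\subset\R^d$ and whose averages over intervals avoid a smaller convex set~$\Om_1$. They showed that the Bellman function of an integral functional on such a class is the minimal locally concave function with the given boundary values. The planar version was conjectured in~\cite{IOSVZ15} and proved for unbounded domains in~\cite{SZ16}.

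In~\cite{SZ22}, the lower bound for the Bellman function passes through measure-valued martingales and the homogenization theorem of~\cite{SZ21}. Instead, we cut periodic step functions at the extreme points of a primitive, after which they can simply be placed side by side. The upper bound in~\cite{SZ22} rests on an extension of locally concave functions across~$\partial\Om_1$, obtained from a third order boundary estimate and smooth approximation of convex sets. Instead, we patch the function with its own dilate by taking a minimum. Only textbook convexity and Lebesgue integration are used. The argument also removes two hypotheses and treats the points of~$\partial\Om_1$, which were left open in~\cite{SZ22}.

Sections~\ref{S2},~\ref{S3}, and~\ref{S4} introduce the objects and state the results, Theorems~\ref{IntervalTh} and~\ref{CircleTh}. The proofs occupy Sections~\ref{S5},~\ref{S6}, and~\ref{S7}, where we also indicate the origin of each borrowed idea. Section~\ref{S8} says what the method does not give.

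\section{Classes of functions}\label{S2}
Let~$d\geq2$.\footnote{The case~$d=1$ is degenerate. The classes below then consist of constants, and both sides of the identities in Theorems~\ref{IntervalTh} and~\ref{CircleTh} equal~$f$ on~$\partial\Om_0$ and~$-\infty$ elsewhere.} Throughout the paper,~$\Om_0$ and~$\Om_1$ are non-empty open convex sets with~$\cl\Om_1\subset\Om_0\subsetneq\R^d$ that satisfy the strict convexity and cone conditions of~\cite{SZ22}:
\begin{align}
\label{Strict}&\text{neither~$\partial\Om_0$ nor~$\partial\Om_1$ contains a non-degenerate segment;}\\
\label{Cone}&\text{every ray contained in~$\Om_0$ has a translate contained in~$\Om_1$.}
\end{align}
We write
\begin{equation*}
\Om=\cl\Om_0\setminus\Om_1,\qquad \Om^*=\cl\Om_0\setminus\cl\Om_1.
\end{equation*}
The sets~$\partial\Om_0$ and~$\partial\Om_1$ are called the fixed and the free boundary of~$\Om$. Intervals are compact and have positive length, and~$\av{\vf}{E}=|E|^{-1}\int_E\vf$. For an interval~$I$, put
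\begin{equation*}
\Class=\Set{\vf\colon I\to\partial\Om_0\ \text{summable}}{\av{\vf}{J}\notin\Om_1\ \text{for every interval}\ J\subset I}.
\end{equation*}
For example, the sets~$\Om_0=\{x_2>x_1^2\}$ and~$\Om_1=\{x_2>x_1^2+\eps^2\}$ describe the~$\eps$-ball of~$\BMO$ with the quadratic norm. Two hyperbolas give the Muckenhoupt weights, and two concentric balls give sphere-valued~$\BMO$; see Section~2 of~\cite{SZ22}.

We record three pieces of geometry. First, a supporting hyperplane meets~$\cl\Om_0$ at one point only, so
\begin{equation}\label{Constant}
\text{if}\ \ \vf\in\Class\ \ \text{and}\ \ \av{\vf}{I}\in\partial\Om_0,\ \ \text{then~$\vf$ is constant almost everywhere.}
\end{equation}
Second, we place the origin in~$\Om_1$. Then
\begin{equation}\label{Dilation}
\lambda^{-1}\cl\Om_1\subset\Om_1,\qquad \lambda>1.
\end{equation}
Third, we say that a linear function~$L$ \emph{supports}~$\Om_1$ at~$q\in\partial\Om_1$ if~$L(q)=1$ and~$L<1$ on~$\Om_1$. Such a function exists for every~$q$, and by~\eqref{Strict},
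\begin{equation}\label{OnePoint}
\cl\Om_1\cap\{L\geq1\}=\{q\}.
\end{equation}
We call~$\cl\Om_0\cap\{L>1\}$ the \emph{cap} cut off by~$L$. It is a convex subset of~$\Om^*$.

\begin{Le}\label{CapLemma}
\begin{enumerate}[1\textup)]
\item Every closed segment in~$\Om^*$\textup, and in particular every point of~$\Om^*$\textup, lies in a cap.
\item Let~$L$ support~$\Om_1$\textup, let~$x\in\cl\Om_0$\textup, and let~$L(x)\geq1$. Then~$x\in[a,b]$ for some~$a,b\in\partial\Om_0$ with~$L(a)=L(b)=L(x)$.
\end{enumerate}
\end{Le}
\begin{proof}
1) Let~$p$ in the segment and~$q\in\cl\Om_1$ realize the distance between these two sets. The hyperplane through~$q$ orthogonal to~$p-q$ cuts off the required cap.

2) Let~$L$ support~$\Om_1$ at~$q$, and take~$e\ne0$ with~$L(e)=0$. Suppose the ray~$x+\R_+e$ lies in~$\cl\Om_0$. A ray in a closed convex set can be translated to start at any point of the set, and it stays in the interior if it starts there (Theorem~8.3 and Corollary~8.3.1 in~\cite{Ro}). So~\eqref{Cone} gives~$q+e\in\cl\Om_1$, contrary to~\eqref{OnePoint}. The same applies to~$-e$. Hence the line~$x+\R e$ meets~$\cl\Om_0$ in the required, possibly degenerate, segment.
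\end{proof}

\section{Functionals and locally concave functions}\label{S3}
Let~$f\colon\partial\Om_0\to\R$ be a Borel function bounded from below. Its Bellman function is
\begin{equation*}
\Bell(x)=\sup\Set{\av{f(\vf)}{I}}{\vf\in\Class,\ \av{\vf}{I}=x},\qquad x\in\Om.
\end{equation*}
An affine change of variable shows that the choice of~$I$ is irrelevant.

\begin{Def}
A function~$G\colon\omega\to\R\cup\{+\infty\}$\textup, where~$\omega\subset\R^d$\textup, is locally concave if it is concave on every segment contained in~$\omega$. For~$\omega=\Om$ or~$\omega=\Om^*$\textup, let~$\Lambda_{\omega,f}$ consist of such functions with~$G\geq f$ on~$\partial\Om_0$\textup, and let
\begin{equation*}
\BG_{\omega,f}(x)=\inf\set{G(x)}{G\in\Lambda_{\omega,f}},\qquad x\in\omega.
\end{equation*}
\end{Def}

\begin{Th}\label{IntervalTh}
Assume~\eqref{Strict} and~\eqref{Cone}. For every Borel function~$f$ bounded from below\textup,
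\begin{equation*}
\Bell(x)=\BG_{\Om,f}(x),\qquad x\in\Om.
\end{equation*}
\end{Th}

Theorem~4.4 in~\cite{SZ22} is this identity for~$x\in\Om^*$, under the additional assumptions that~$\partial\Om_1$ is~$C^2$-smooth and~$f$ is lower semicontinuous.

We will use two standard properties of concave functions with values in~$\R\cup\{+\infty\}$. On a relatively open convex set, such a function is either identically~$+\infty$ or finite and continuous (Theorems~7.2 and~10.1 in~\cite{Ro}). In both cases we call it continuous. Also, a function on a segment that is concave in a relative neighborhood of each point is concave. This is classical for finite functions, and the general case follows by considering~$\min(G,n)$.

\section{Functions on the circle}\label{S4}
We identify functions on the circle with~$1$-periodic functions on the line. Following~\cite{SZ22}, we say that a locally summable~$1$-periodic function~$\vf\colon\R\to\partial\Om_0$ belongs to~$\ClassC$ if there is an open set~$\hat\Om_1$ such that
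\begin{equation}\label{CircleClass}
\cl\Om_1\subset\hat\Om_1,\qquad\cl\hat\Om_1\subset\Om_0,\qquad\av{\vf}{J}\notin\hat\Om_1\ \ \text{for every interval}\ J\subset\R.
\end{equation}
The corresponding Bellman function is
\begin{equation*}
\BellC(x)=\sup\Set{\av{f(\vf)}{[0,1]}}{\vf\in\ClassC,\ \av{\vf}{[0,1]}=x},\qquad x\in\Om^*.
\end{equation*}
Restriction to a period shows that~$\BellC\leq\Bell$. The next statement contains Theorem~5.3 of~\cite{SZ22}, where~$f$ is lower semicontinuous.

\begin{Th}\label{CircleTh}
Assume~\eqref{Strict} and~\eqref{Cone}. For every Borel function~$f$ bounded from below\textup,
\begin{equation*}
\BellC(x)=\BG_{\Om^*,f}(x),\qquad x\in\Om^*.
\end{equation*}
\end{Th}

\section{Proof of Theorems~\ref{IntervalTh} and~\ref{CircleTh}}\label{S5}
Adding a constant, we assume from now on that~$f\geq0$. By Lemma~\ref{CapLemma}, every point of~$\Om$ lies on a segment in~$\Om$ with endpoints on~$\partial\Om_0$, and the same is true for~$\Om^*$. Hence all functions in~$\Lambda_{\Om,f}$ and~$\Lambda_{\Om^*,f}$ are non-negative. The theorems follow from three propositions.

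\begin{St}\label{Radial}
A locally concave function~$G\colon\Om^*\to[0,+\infty]$ has exactly one locally concave extension to~$\Om$. This extension satisfies
\begin{equation}\label{RadialLimit}
G(x)=\lim_{\lambda\to1+}G(\lambda x),\qquad x\in\Om_0\setminus\Om_1.
\end{equation}
\end{St}

\begin{St}[Lower bound]\label{Lower}
There is~$S\in\Lambda_{\Om,f}$ such that~$S\leq\Bell$ on~$\Om$ and~$S\leq\BellC$ on~$\Om^*$.
\end{St}

\begin{St}[Upper bound]\label{Upper}
If~$G\in\Lambda_{\Om,f}$ and~$\vf\in\Class$\textup, then~$\av{f(\vf)}{I}\leq G(\av{\vf}{I})$.
\end{St}

\begin{proof}[Proof of Theorems~\ref{IntervalTh} and~\ref{CircleTh}]
Propositions~\ref{Upper} and~\ref{Lower} give~$\Bell\leq\BG_{\Om,f}\leq S\leq\Bell$ on~$\Om$, which proves Theorem~\ref{IntervalTh}. On~$\Om^*$ we also have~$S\leq\BellC\leq\Bell$, so~$\BellC=\BG_{\Om,f}$ there. By Proposition~\ref{Radial}, restriction maps~$\Lambda_{\Om,f}$ onto~$\Lambda_{\Om^*,f}$. Hence~$\BG_{\Om,f}=\BG_{\Om^*,f}$ on~$\Om^*$.
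\end{proof}

Extension by limits along transversal segments comes from Section~7 of~\cite{SZ22}. Choosing all the segments radial makes concavity immediate.

\begin{proof}[Proof of Proposition~\ref{Radial}]
Let~$x\in\Om_0\setminus\Om_1$. By~\eqref{Dilation}, the function~$\lambda\mapsto G(\lambda x)$ is defined and concave for~$\lambda>1$ close to~$1$, so the limit in~\eqref{RadialLimit} exists in~$[0,+\infty]$. For~$x\notin\partial\Om_1$ it equals~$G(x)$ by continuity. For~$x\in\partial\Om_1$ we take it as the definition of~$G(x)$.

If~$[a,b]\subset\Om_0\setminus\Om_1$, then~$[\lambda a,\lambda b]\subset\Om^*$ for~$\lambda>1$ close to~$1$. Thus~$G$ is concave on~$[a,b]$ as a pointwise limit of concave functions. Near~$\partial\Om_0$ nothing has changed, so the extension is locally concave on~$\Om$.

By~\eqref{OnePoint}, through each~$x\in\partial\Om_1$ there passes a line that meets~$\cl\Om_1$ only at~$x$. Any locally concave extension is continuous at~$x$ along this line, which gives uniqueness.
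\end{proof}

\section{Proof of Proposition~\ref{Lower}}\label{S6}
Two functions of the class~$\Class$ placed side by side need not form a function of this class, because of the intervals that contain the junction. We single out functions for which this difficulty does not arise. A step function has finitely many intervals of constancy on every bounded set.

\begin{Def}
Let~$C$ be a cap. A step function~$\vf\colon[u,v]\to\partial\Om_0$ is a~$C$-block if~$\av{\vf}{J}\in\Om^*$ for every interval~$J\subset[u,v]$\textup, and~$\av{\vf}{J}\in C$ whenever~$J$ contains~$u$ or~$v$.
\end{Def}

This property is preserved by affine changes of variable.

\begin{Le}\label{Concatenation}
Finitely many~$C$-blocks placed on consecutive intervals form a~$C$-block. In particular\textup, the periodic extension of a block has all its averages over intervals in~$\Om^*$.
\end{Le}
\begin{proof}
An interval that contains no endpoint of a block lies inside one block, so the average over it is in~$\Om^*$. Any other interval splits into pieces, each lying in a block and containing one of its endpoints. The averages over these pieces are in~$C$, and~$C\subset\Om^*$ is convex.
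\end{proof}

For a cap~$C$, define
\begin{equation*}
S_C(x)=\sup\Set{\av{f(\vf)}{[0,1]}}{\vf\ \text{is a~$C$-block on}\ [0,1],\ \av{\vf}{[0,1]}=x},\qquad x\in C.
\end{equation*}
Any step function with values in~$C\cap\partial\Om_0$ is a~$C$-block. So, by Lemma~\ref{CapLemma}, the supremum is over a non-empty set, and~$S_C\geq0$. Placing two blocks on~$[0,\alpha]$ and~$[\alpha,1]$, we see that~$S_C$ is concave on~$C$. By~\eqref{Constant},~$S_C=f$ on~$C\cap\partial\Om_0$.

The main point is that~$S_C(x)$ does not depend on~$C$. To prove this we use the trick behind the cycle lemma of Dvoretzky and Motzkin~\cite{DM}.

\begin{Le}\label{Cycle}
Let~$\vf$ be a~$1$-periodic step function with~$\av{\vf}{[0,1]}=x$\textup, and let~$L$ be a linear function. There are~$u,v\in[0,1]$ such that~$L(\av{\vf}{J})\geq L(x)$ for every interval~$J$ whose left endpoint is in~$u+\Z$ or whose right endpoint is in~$v+\Z$.
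\end{Le}
\begin{proof}
The function~$t\mapsto\int_0^tL(\vf(s)-x)\,ds$ is continuous and~$1$-periodic. Let~$u$ be a point of its minimum and~$v$ a point of its maximum. Its increment over any such~$J$ is non-negative.
\end{proof}

\begin{Le}\label{Agreement}
For any two caps~$C$ and~$C'$\textup, we have~$S_C=S_{C'}$ on~$C\cap C'$.
\end{Le}
\begin{proof}
On~$\partial\Om_0$ both functions equal~$f$, so let~$x\in C\cap C'\cap\Om_0$. Take a~$C$-block~$\vf$ on~$[0,1]$ with average~$x$ and extend it periodically. Apply Lemma~\ref{Cycle} with the function~$L$ that cuts off~$C'$, and put~$J_n=[u,v+n]$ for integers~$n\geq2$. Since~$L(x)>1$, Lemmas~\ref{Concatenation} and~\ref{Cycle} show that~$\vf|_{J_n}$ is a~$C'$-block. Therefore,
\begin{equation*}
\av{f(\vf)}{J_n}\leq S_{C'}(\av{\vf}{J_n}).
\end{equation*}
As~$n\to\infty$, the averages over~$J_n$ tend to the averages over a period. The concave function~$S_{C'}$ is continuous at the interior point~$x$ of~$C'$, so~$\av{f(\vf)}{[0,1]}\leq S_{C'}(x)$. Thus~$S_C(x)\leq S_{C'}(x)$, and the roles of the two caps may be exchanged.
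\end{proof}

\begin{proof}[Proof of Proposition~\ref{Lower}]
By Lemma~\ref{Agreement}, the functions~$S_C$ are restrictions of one function~$S$ on~$\Om^*$. Every segment in~$\Om^*$ lies in a cap, so~$S\in\Lambda_{\Om^*,f}$. Extend it to a function~$S\in\Lambda_{\Om,f}$ by Proposition~\ref{Radial}. Blocks belong to~$\Class$, so~$S\leq\Bell$ on~$\Om^*$. This is all that Theorem~4.4 of~\cite{SZ22} requires. It remains to treat the free boundary and the circle.

\emph{The free boundary.} Let~$L$ support~$\Om_1$ at~$x\in\partial\Om_1$, and take~$e\ne0$ with~$L(e)=0$. For small~$s>0$, the points~$x_\pm=x\pm se$ lie in~$\Om^*$ by~\eqref{OnePoint}, and~$L(x_\pm)=1$. Let~$\vf_\pm$ be the periodic extensions of any two blocks on~$[0,1]$ with averages~$x_\pm$. By Lemma~\ref{Cycle}, after shifting~$\vf_-$ and~$\vf_+$ we have
\begin{equation*}
L(\av{\vf_-}{[-t,0]})\geq1,\qquad L(\av{\vf_+}{[0,t]})\geq1,\qquad t>0.
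\end{equation*}
Let~$\psi=\vf_-$ on~$[-1,0)$ and~$\psi=\vf_+$ on~$[0,1]$. If an interval~$J\subset[-1,1]$ does not contain~$0$, then~$\av{\psi}{J}\in\Om^*$. If it does, then~$L(\av{\psi}{J})\geq1$, so~$\av{\psi}{J}\notin\Om_1$. Thus~$\psi\in\Class$, and its average is~$x$. Taking the supremum over the two blocks, we get
\begin{equation*}
\Bell(x)\geq\tfrac12\big(S(x-se)+S(x+se)\big).
\end{equation*}
The function~$S$ is concave on the line~$x+\R e$ near~$x$, so the right hand side tends to~$S(x)$ as~$s\to0$.

\emph{The circle.} It suffices to check that the periodic extension~$\vf$ of a block on~$[0,1]$ lies in~$\ClassC$. Let~$X\subset\Om^*$ be the set of its averages over intervals, and let~$m$ be the length of the shortest step of the block. An interval shorter than~$m$ contains at most one jump, so the average over it is also attained on an interval of length~$m$. Hence~$X$ is the image of~$[0,1]\times[m,+\infty]$ under the continuous map~$(t,l)\mapsto\av{\vf}{[t,t+l]}$, whose value at~$l=+\infty$ is~$\av{\vf}{[0,1]}$. So~$X$ is compact, and~$Y=X\cup(\R^d\setminus\Om_0)$ is a closed set disjoint from~$\cl\Om_1$. The set~$\hat\Om_1=\set{z}{\dist(z,\Om_1)<\dist(z,Y)}$ satisfies~\eqref{CircleClass}.
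\end{proof}

\begin{Rem}
Together with Section~\textup{\ref{S5},} this proof shows that the suprema defining~$\Bell$ and~$\BellC$ may be taken over step functions only.
\end{Rem}

\section{Proof of Proposition~\ref{Upper}}\label{S7}
We follow the usual scheme of Bellman induction: gain some room beyond the free boundary, split the interval into small pieces, and pass to the limit.

\subsection{Construction of the extension}
The parabolic strip has dilations that preserve its fixed boundary, and they were used to gain room in~\cite{IOSVZ16}. In general, the function~$G(\lambda\,\cdot)$ reaches beyond the free boundary but is undefined near the fixed one. We patch it with~$G$ in an intermediate layer, in the manner of Richberg's patching of plurisubharmonic functions~\cite{Ri}. A minimum with~$N-|x|$ confines the work to a bounded region.

\begin{Le}\label{Extension}
Let~$G\colon\Om\to[0,+\infty)$ be locally concave\textup, let~$p\in\Om_0\setminus\Om_1$\textup,~$N>|p|$\textup, and~$\eps>0$. There are a closed convex set~$K\subset\Om_1$ and a finite locally concave function~$\tG$ on~$\cl\Om_0\setminus K$ such that
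\begin{enumerate}[1\textup)]
\item $\tG(p)\leq G(p)+\eps$\textup;
\item $\tG(x)\geq-|x|$ for all~$x\in\cl\Om_0\setminus K$\textup;
\item $\tG(x)\geq\min(G(x),N-|x|)$ for all~$x\in\Om$ in a neighborhood of~$\partial\Om_0$.
\end{enumerate}
\end{Le}
\begin{proof}
The function~$h(x)=\dist(x,\partial\Om_0)$ is concave on~$\cl\Om_0$, being the infimum of the distances to the supporting hyperplanes. Let~$D=\set{x\in\cl\Om_0}{|x|\leq N+1}$. Choose~$\eta\in(0,\eps/4)$ such that~$h>5\eta$ on the compact set~$(D\cap\cl\Om_1)\cup\{p\}$. The layer
\begin{equation*}
W=\set{x\in D}{\eta\leq h(x)\leq5\eta}
\end{equation*}
is a compact subset of the open set~$\Om_0\setminus\cl\Om_1$, on which~$G$ is continuous. Using this, and~\eqref{RadialLimit} at the point~$p$, choose~$\lambda>1$ such that
\begin{equation}\label{Lambda}
(\lambda-1)(N+1)<\eta\qquad\text{and}\qquad|G(\lambda x)-G(x)|\leq\eta,\quad x\in W\cup\{p\}.
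\end{equation}
Put~$K=\lambda^{-1}\cl\Om_1$, which lies in~$\Om_1$ by~\eqref{Dilation}. Consider the functions
\begin{align*}
F_1(x)&=G(x)+h(x)&&\text{on}\quad D_1=\set{x\in D}{h(x)\leq5\eta},\\
F_2(x)&=G(\lambda x)+3\eta&&\text{on}\quad D_2=\set{x\in D\setminus K}{h(x)\geq\eta}.
\end{align*}
We have~$D_1\subset\Om^*$ by the choice of~$\eta$, and~$\lambda D_2\subset\Om^*$ by the first inequality in~\eqref{Lambda} and the definition of~$K$. So both functions are well defined, non-negative, and locally concave. Moreover,~$D_1\cup D_2=D\setminus K$ and~$D_1\cap D_2=W$.

Let~$F=\min(F_1,F_2)$ on~$W$, and let~$F=F_j$ on~$D_j\setminus W$. By~\eqref{Lambda},
\begin{equation*}
h-4\eta\leq F_1-F_2\leq h-2\eta\qquad\text{on}\ W.
\end{equation*}
Hence~$F$ coincides with~$F_1$, with~$\min(F_1,F_2)$, and with~$F_2$ on the sets
\begin{equation*}
\{h<2\eta\},\qquad\{\eta<h<5\eta\},\qquad\{h>4\eta\},
\end{equation*}
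respectively. These relatively open sets cover~$D\setminus K$, so~$F$ is locally concave.

Put~$\tG(x)=\min(F(x),N-|x|)$ on~$D\setminus K$. Since~$F\geq0$, we have~$\tG(x)=N-|x|$ when~$N\leq|x|\leq N+1$. So~$\tG$ remains locally concave when we extend it by~$N-|x|$ to the rest of~$\cl\Om_0\setminus K$. Property~1) holds because~$\tG(p)\leq F_2(p)\leq G(p)+4\eta$. Property~2) holds because~$F\geq0$. Property~3) holds where~$h<2\eta$, because~$F_1\geq G$.
\end{proof}

\subsection{Splitting}
The first half of the next proof is Vasyunin's splitting argument~\cite{Va}. For a closed forbidden set, such a splitting appears in the work of Dobronravov, Stolyarov, and Zatitskii~\cite{DSZ}, who iterate it by transfinite induction. We use a minimal counterexample instead.

\begin{Le}\label{Splitting}
Let~$K\subset\Om_1$ be closed and convex\textup, let~$\tG$ be finite and locally concave on~$\cl\Om_0\setminus K$\textup, and let~$\vf\in\Class$. For every~$\delta>0$ there is a finite partition of~$I$ into intervals~$J_k$ shorter than~$\delta$ such that
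\begin{equation*}
\sum_k|J_k|\,\tG(\av{\vf}{J_k})\leq|I|\,\tG(\av{\vf}{I}).
\end{equation*}
\end{Le}
\begin{proof}
Let~$J=[u,v]\subset I$ and~$x=\av{\vf}{J}$. For~$t\in(u,v)$, put~$a(t)=\av{\vf}{[u,t]}$ and~$b(t)=\av{\vf}{[t,v]}$, so that~$x\in[a(t),b(t)]$. Call~$t$ \emph{admissible} for~$J$ if this segment misses~$K$. In that case,
\begin{equation}\label{OneStep}
(t-u)\,\tG(a(t))+(v-t)\,\tG(b(t))\leq|J|\,\tG(x).
\end{equation}
The sets
\begin{equation*}
\set{t}{[a(t),x]\cap K\ne\varnothing}\qquad\text{and}\qquad\set{t}{[x,b(t)]\cap K\ne\varnothing}
\end{equation*}
are closed in~$(u,v)$. They are disjoint, since~$K$ is convex and~$x\notin K$. Neither is all of~$(u,v)$, since~$a(t)\to x$ as~$t\to v$ and~$b(t)\to x$ as~$t\to u$. By connectedness, they do not cover~$(u,v)$. So every~$J$ has an admissible point.

Call~$J$ \emph{bad} if the assertion of the lemma fails with~$J$ in place of~$I$. Suppose bad intervals exist, and let~$m$ be the infimum of their lengths. Then~$m\geq\delta$. Choose bad intervals~$I_n$ whose endpoints converge to those of an interval~$J$ of length~$m$, and let~$t$ be admissible for~$J$. Averages depend continuously on the endpoints and~$K$ is closed. So, for large~$n$, the point~$t$ is admissible for~$I_n$ and cuts it into two intervals shorter than~$m$. These two are not bad. Joining their partitions and using~\eqref{OneStep}, we see that~$I_n$ is not bad either, a contradiction.
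\end{proof}

\subsection{Passage to the limit}
The following lemma takes the place of semicontinuity at the fixed boundary.

\begin{Le}\label{Lebesgue}
Let~$f$ be bounded\textup, let~$G\in\Lambda_{\Om,f}$ and~$\vf\in\Class$\textup, and let~$t$ be a Lebesgue point of both~$\vf$ and~$f(\vf)$. Then
\begin{equation*}
\liminf_{J\ni t,\ |J|\to0}G(\av{\vf}{J})\geq f(\vf(t)).
\end{equation*}
\end{Le}
\begin{proof}
Let~$y=\vf(t)$, and choose~$r>0$ such that the convex set~$Q=\set{z\in\cl\Om_0}{|z-y|<r}$ lies in~$\Om$. Fix~$\theta\in(0,1)$. If~$J\ni t$ is short enough, then~$\av{|\vf-y|}{J}<\theta r$, and there is a set~$E\subset J$ with~$|E|=(1-\theta)|J|$ on which~$\vf\in Q$ and~$f(\vf)>f(y)-\theta$.

On~$E$, the function~$\vf$ takes values in the convex set~$\set{z\in Q}{G(z)>f(y)-\theta}$, so~$\av{\vf}{E}$ lies in this set too.\footnote{The convex set need not be closed. If the average were outside it, some hyperplane through the average would have the set on one side. The function would then lie in this hyperplane almost everywhere, and induction on the dimension gives a contradiction.} Also~$\av{\vf}{J\setminus E}\in Q$, since~$|\av{\vf}{J\setminus E}-y|\leq\theta^{-1}\av{|\vf-y|}{J}<r$. As~$G$ is concave and non-negative on~$Q$,
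\begin{equation*}
G(\av{\vf}{J})\geq(1-\theta)G(\av{\vf}{E})+\theta G(\av{\vf}{J\setminus E})\geq(1-\theta)(f(y)-\theta).
\end{equation*}
Since~$\theta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Upper}]
We may assume that~$f$ and~$G$ are bounded: the general case follows by applying the result to~$\min(f,M)$ and~$\min(G,M)$ and letting~$M\to\infty$. By~\eqref{Constant}, we may also assume that~$p=\av{\vf}{I}$ lies in~$\Om_0$.

Fix~$N>|p|$ and~$\eps>0$, and take~$K$ and~$\tG$ from Lemma~\ref{Extension}. Apply Lemma~\ref{Splitting} with~$\delta=1/n$, and let~$\vf_n$ equal~$\av{\vf}{J_k}$ on each interval~$J_k$ of the resulting partition. Then
\begin{equation*}
\av{\tG(\vf_n)}{I}\leq\tG(p)\leq G(p)+\eps\qquad\text{and}\qquad\av{|\vf_n|}{I}\leq\av{|\vf|}{I}.
\end{equation*}
The functions~$\vf_n$ take values in~$\Om$ and converge to~$\vf$ almost everywhere. By property~3) in Lemma~\ref{Extension} and by Lemma~\ref{Lebesgue},
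\begin{equation*}
\liminf_{n\to\infty}\big(\tG(\vf_n)+|\vf_n|\big)\geq\min\big(f(\vf)+|\vf|,N\big)\qquad\text{almost everywhere}.
\end{equation*}
The functions~$\tG(\vf_n)+|\vf_n|$ are non-negative by property~2), so Fatou's lemma gives
\begin{equation*}
\av{\min(f(\vf)+|\vf|,N)}{I}\leq G(p)+\eps+\av{|\vf|}{I}.
\end{equation*}
Let~$N\to\infty$ and~$\eps\to0$, and cancel the finite term~$\av{|\vf|}{I}$.
\end{proof}

\section{Limitations of the method}\label{S8}
Lemma~\ref{Agreement} relies on separating averages from~$\Om_1$ by a hyperplane, and it preserves the distribution of a function only in the limit. Homogenization preserves distributions exactly and applies to more general restrictions, such as a bound on the~$L_p$-based~$\BMO$ norm. We do not recover these features of~\cite{SZ21}, which Theorems~\ref{IntervalTh} and~\ref{CircleTh} do not need.

Lemma~\ref{Extension} needs a layer between the two boundaries, and thus the inclusion~$\cl\Om_1\subset\Om_0$. The three-dimensional domain of the multiplicative inequalities described in Section~2 of~\cite{SZ22} violates this inclusion. As in that paper, it is not covered.

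\begin{thebibliography}{99}
\bibitem{DSZ} E.~Dobronravov, D.~Stolyarov, and P.~Zatitskii, \emph{New Bellman induction and a weak version of~$\BMO$}, arXiv:2404.01707.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin, \emph{A problem of arrangements}, Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem{IOSVZ15} P.~Ivanisvili, N.~N. Osipov, D.~M. Stolyarov, V.~I. Vasyunin, and P.~B. Zatitskiy, \emph{Sharp estimates of integral functionals on classes of functions with small mean oscillation}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 1081--1085.

\bibitem{IOSVZ16} P.~Ivanisvili, N.~N. Osipov, D.~M. Stolyarov, V.~I. Vasyunin, and P.~B. Zatitskiy, \emph{Bellman function for extremal problems in~$\BMO$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3415--3468.

\bibitem{Ri} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{Ro} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

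\bibitem{SZ16} D.~M. Stolyarov and P.~B. Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math. \textbf{291} (2016), 228--273; arXiv:1412.5350.

\bibitem{SZ21} D.~Stolyarov and P.~Zatitskiy, \emph{Sharp transference principle for~$\BMO$ and~$A_p$}, J. Funct. Anal. \textbf{281} (2021), 109085; arXiv:1908.09497.

\bibitem{SZ22} D.~Stolyarov and P.~Zatitskiy, \emph{On locally concave functions on simplest non-convex domains}, arXiv:2204.12719; Russian version in Zap. Nauchn. Sem. POMI \textbf{512} (2022), 40--87. Our references follow the numbering of the arXiv version.

\bibitem{Va} V.~I. Vasyunin, \emph{The sharp constant in the reverse H\"older inequality for Muckenhoupt weights}, Algebra i Analiz \textbf{15} (2003), no.~1, 73--117.
\end{thebibliography}

\end{document}
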